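\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\title{The Gysin sequence for $S^1$-equivariant symplectic homology\\
from an attractor--repeller pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hW}{\widehat W}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\grad}{\vec\nabla}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gysin exact sequence of Bourgeois and Oancea,
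working directly with Viterbo's definition of $S^1$-equivariant symplectic
homology. A differential inequality singles out a cofinal class of
Hamiltonian families. For these, the Floer complex over $S^{2N+1}$ contains
the complex over a circle, and the quotient is the complex over the
complementary sphere $S^{2N-1}$. The associated long exact sequence becomes
the Gysin sequence in the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Bourgeois and Oancea proved in~\cite{BOGysin} that symplectic homology and
its $S^1$-equivariant version are related by a Gysin sequence, and they gave
a second proof in~\cite{BOlin}. Both proofs pass through auxiliary Floer
theories. Our aim is to show that, for suitable Hamiltonians, the sequence
can be read off the complex which defines the equivariant groups.

\medskip

\noindent{\sc Topological background.} Let $X$ be an $S^1$-space and set
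$X_N:=X\times_{S^1}S^{2N+1}$. The first coordinate $z_0$ of
$\C^{N+1}$ is a section of a complex line bundle over $X_N$. Its zero set is
a copy of $X_{N-1}$, whose complement retracts onto $X_0=X$. The Thom
isomorphism turns the exact sequence of the pair $(X_N,X_0)$ into
\begin{equation}\label{eq:top}
\dots\to H_k(X)\to H_k(X_N)\to H_{k-2}(X_{N-1})\to H_{k-1}(X)\to\dots
\end{equation}
As $N\to\infty$ this becomes the Gysin sequence for $H_*^{S^1}(X)$. In Morse
theory one obtains~\eqref{eq:top} from a gradient flow along which $|z_0|$
increases. Then $X_0$ and $X_{N-1}$ form an attractor--repeller pair in the
sense of Conley~\cite{Co}, and the shift by $2$ counts the unstable
directions normal to the repeller. We carry out this argument in Floer
theory.

\medskip

\noindent{\sc Main results.} Throughout, $(W,\om)$ is a compact symplectic
manifold of dimension $2n$ with contact type boundary, and
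\begin{equation}\label{eq:ator}
\int_{T^2}f^*\om=0\qquad\text{for every smooth map } f:T^2\to W.
\end{equation}
Coefficients are in the Novikov ring $\Lambda_\om$ over $\Z$. The groups
below are those of~\cite{V,BOGysin}, recalled in~\S\ref{sec:def}.

\begin{theorem}[{\cite[Theorem~1.1]{BOGysin}}]\label{thm:Gysin}
Let $a$ be a free homotopy class of loops in $W$, or one of the symbols
$+,-$. There is a long exact sequence
$$
\dots\to SH_k^a(W)\to SH_k^{a,S^1}(W)\stackrel{D}{\to}
SH_{k-2}^{a,S^1}(W)\to SH_{k-1}^a(W)\to\dots
$$
\end{theorem}

The proof respects the action filtration, so it also gives the compatibility
with the tautological exact sequences. We omit $a$ when it is the trivial
class.

\begin{theorem}[{\cite[Theorem~1.2]{BOGysin}}]\label{thm:grid}
The tautological sequences and the Gysin sequences are the rows and the
columns of a commutative diagram, continued indefinitely in all directions:
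$$
\xymatrix@C=16pt@R=12pt{
SH_k^-\ar[r]\ar[d]&SH_k\ar[r]\ar[d]&SH_k^+\ar[r]\ar[d]&SH_{k-1}^-\ar[d]\\
SH_k^{-,S^1}\ar[r]\ar[d]&SH_k^{S^1}\ar[r]\ar[d]&SH_k^{+,S^1}\ar[r]\ar[d]
 &SH_{k-1}^{-,S^1}\ar[d]\\
SH_{k-2}^{-,S^1}\ar[r]\ar[d]&SH_{k-2}^{S^1}\ar[r]\ar[d]
 &SH_{k-2}^{+,S^1}\ar[r]\ar[d]&SH_{k-3}^{-,S^1}\ar[d]\\
SH_{k-1}^-\ar[r]&SH_{k-1}\ar[r]&SH_{k-1}^+\ar[r]&SH_{k-2}^-
}
$$
\end{theorem}

In~\cite{BOGysin} the groups $SH_*^-$ and $SH_*^{-,S^1}$ in this diagram are
written as $H_{*+n}(W,\p W)$ and $H^{S^1}_{*+n}(W,\p W)$. This identification
holds when the boundary has positive contact type. It goes back to
Viterbo~\cite{V}, and we neither use nor reprove it.

\medskip

\noindent{\sc Relation to earlier work.} The proof in~\cite{BOGysin}
introduces a non-equivariant parametrized homology, computes it by a
K\"unneth formula, and describes it by Morse--Bott cascades using the
correspondence theorem of~\cite{BOauto}. The Gysin sequence then comes from a
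spectral sequence with two lines.

The proof in~\cite[\S2]{BOlin} is the simplest one we know of, and the
closest to ours. It builds on ideas of Seidel~\cite[\S8b]{Se},
Hutchings~\cite{Hu}, and Seidel and Smith~\cite{SS}. Viterbo's coupled
equations are first replaced by a system in which the parameter follows a
fixed Morse flow, and the two theories are shown to be isomorphic. Next, a
join construction provides data which are invariant under the shift of
coordinates. The resulting complex has the form $\Z[u]\otimes C$, and the
Gysin sequence is that of the subcomplex $1\otimes C$. This last step is
immediate, and the work lies in reaching the model. The model is also used
in~\cite{Gu,GH}.

From these papers we borrow the coordinate subspheres, the standard Morse
function on $\C P^N$, and the choice of subcomplex. Our contribution is to
remove both preparatory steps.
\begin{itemize}
\item[---] The equations need not be decoupled. One open condition on the
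transverse behaviour of the Hamiltonian, inequality~\eqref{eq:tame}, makes
the differential and the linearized equations triangular.
\item[---] The data need not be shift invariant. The quotient complex is the
equivariant complex of \emph{some} datum on $S^{2N-1}$, and the direct limit
does not depend on which one.
\end{itemize}
The only comparison of Floer theories that remains is for $N=0$, where it is
a small perturbation of Floer's equation. The same inequality also gives a
direct proof of transversality, so the equivariant transversality theorem
of~\cite{BOtrans} is not needed. Besides classical results, we use only the
facts that enter the definition of the groups, which are listed
in~\S\ref{sec:def}. Our maps are the Floer counterparts of those
in~\eqref{eq:top}; we do not compare them with the maps constructed
in~\cite{BOGysin,BOlin}.

\medskip

\noindent{\sc Structure of the paper.} In~\S\ref{sec:def} we recall the
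definitions. In~\S\ref{sec:tame} we introduce tame data and prove both
theorems. Two propositions used there are proved afterwards: the case $N=0$
in~\S\ref{sec:circle}, and transversality in~\S\ref{sec:trans}.

\section[$S^1$-equivariant symplectic homology]
{\boldmath$S^1$-equivariant symplectic homology}\label{sec:def}

Let $\hW=W\cup(\p W\times[0,\infty))$ be the symplectic completion, with
coordinate $t$ on the last factor. Points of $S^{2N+1}\subset\C^{N+1}$ are
written $\lambda=(z_0,\dots,z_N)$. We denote the Hopf action of
$\tau\in S^1=\R/\Z$ by $\tau\cdot\lambda$, and its generator by $Z$.

A {\bf datum} on $S^{2N+1}$ is a triple $\bH=(H,J,g)$, invariant under
$(\theta,\lambda)\mapsto(\theta+\tau,\tau\cdot\lambda)$, of the following
kind.
\begin{itemize}
\item The function $H:S^1\times\hW\times S^{2N+1}\to\R$ is negative over $W$.
For large $t$ it equals $\beta e^t+\beta'(\lambda)$, where $\beta>0$ is not
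the period of a closed Reeb orbit.
\item The almost complex structures $J^\theta_\lambda$ are compatible with
the symplectic form. For large $t$ they are translation invariant, preserve
the contact structure, and send $\p_t$ to the Reeb field.
\item $g$ is a Riemannian metric on $S^{2N+1}$.
\end{itemize}
With $\sigma$ a homotopy from a reference loop to $\gamma$, the action
$$
\cA(\gamma,\lambda)=-\int\sigma^*\om-\int_{S^1}
H(\theta,\gamma(\theta),\lambda)\,d\theta
$$
is well defined by~\eqref{eq:ator} and is $S^1$-invariant. A
{\bf trajectory} is a solution of its negative gradient equation
\begin{equation}\label{eq:Floer}
\p_su+J^\theta_{\lambda}\big(\p_\theta u-X^\theta_{H_\lambda}(u)\big)=0,
\qquad
\dot\lambda=\int_{S^1}\grad_\lambda H(\theta,u(s,\theta),\lambda)\,d\theta
\end{equation}
which converges to critical points as $s\to\pm\infty$. Here
$\om(X_H,\cdot)=dH$. A {\bf homotopy} is a path of data $\bH_s$, constant
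near $\pm\infty$, with $\p_sH_s\ge0$. Its trajectories solve the
$s$-dependent version of~\eqref{eq:Floer}.

Critical points come in circles, and such a circle is {\bf nondegenerate} if
the Hessian of $\cA$ has nullity one. We denote by $L$ the linearization
of~\eqref{eq:Floer} at a trajectory with nondegenerate limits. Its target is
an $L^p$-space with a small exponential weight. Its domain is the weighted
$W^{1,p}$-space, enlarged at each end by the cut-off generator of the
$S^1$-action. The operator $L$ is Fredholm~\cite[Theorem~A(a)]{BOtrans}. A
datum is {\bf regular} if all critical circles are nondegenerate and all the
operators $L$ are onto. A homotopy between regular data is regular if its
operators $L$ are onto.

For regular $\bH$, let $C^a_*(\bH)$ be the free $\Lambda_\om$-module on the
critical circles in the class $a$, graded by $-\mu+N$, where $\mu$ is the
parametrized Robbin--Salamon index. The differential counts trajectories
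that are rigid modulo $\R\times S^1$, from $-\infty$ to $+\infty$, weighted by
the homology class of $u$. For the trivial class and a fixed small
$\varepsilon>0$, the generators of action at most $\varepsilon$ span a
subcomplex $C^-_*(\bH)$, with quotient $C^+_*(\bH)$. The construction rests on
three standard facts.

\smallskip

\noindent{\it Continuation} (\cite[\S5]{V}, \cite[\S2.1]{BOlin}). The
differential squares to zero. Counting the trajectories of a regular homotopy
that are rigid modulo $S^1$ gives a chain map which does not increase the
action. The induced maps in homology depend only on the two ends and are
compatible with composition. These statements come from the usual compactness
and gluing arguments.

\smallskip

\noindent{\it Index} (\cite[Appendix~B]{BOindex}). Given a trivialization,
$\mu$ depends only on the Hessian of $\cA$, and it is constant under
deformations of constant nullity. If a quadratic form $Q$ on a space of
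parameter directions splits off the Hessian, it contributes
$\frac12\operatorname{sign}Q$. In the absence of parameters, $\mu$ is the
Conley--Zehnder index.

\smallskip

\noindent{\it Orientations} (\cite{FH}). Signs come from a coherent
orientation of the spaces of linear operators with fixed asymptotics. Two
coherent orientations differ by changing the signs of generators. Adding an
invertible block and deforming through Fredholm operators both commute with
gluing, so they carry coherent orientations to coherent orientations. Whenever
we compare moduli spaces by these operations, we orient them accordingly.

\smallskip

Order the regular data by their Hamiltonians, and set
$$
SH_*^{a,S^1,N}(W):=\varinjlim_{\bH}H_*(C^a(\bH)),\qquad
SH_*^{a,S^1}(W):=\varinjlim_NSH_*^{a,S^1,N}(W).
$$
The second limit uses the {\bf stabilization maps}. To define them, one
extends a datum from $S^{2N+1}$ to $S^{2N+3}$ so that it is
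{\bf attracting}, meaning that
$$
d|z_{N+1}|^2(\grad_\lambda H)\le-c\,|z_{N+1}|^2
\quad\text{near }S^{2N+1},\qquad c>0.
$$
The usual choice is $H-|z_{N+1}|^2$ in a tubular neighbourhood. The old
complex is then a subcomplex of the new one, and stabilization is induced by
the inclusion. The choice of extension is immaterial
(Remark~\ref{rmk:stab}).

Omitting the parameter and the circle action gives the ordinary Floer complex
of a pair $(G,I)$, consisting of a Hamiltonian $G(\theta,x)$ and almost
complex structures $I^\theta$. It is graded by minus the Conley--Zehnder
index, and the direct limit of its homology is $SH_*^a(W)$. We refer
to~\cite{FHS,Sa} for the classical theory. From now on $a$ is fixed, and we
drop it from the notation for complexes.

\section{Tame data and the Gysin sequence}\label{sec:tame}

\subsection{Invariant subspheres}

For $0\le i\le j\le N$, let $S_{i,j}$ be the unit sphere in the coordinates
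$z_i,\dots,z_j$. We identify it with $S^{2(j-i)+1}$ by renumbering. Set
$$
\rho_k:=|z_0|^2+\dots+|z_k|^2,\qquad 0\le k<N,
$$
so that $S_{0,k}=\{\rho_k=1\}$ and $S_{k+1,N}=\{\rho_k=0\}$. We write
$\grad^0$ for the gradient on the sphere with respect to the round metric
$g_0$.

\begin{definition}
A datum is {\bf tame} if $g=\kappa^{-1}g_0$ for a constant $\kappa>0$, and if
there is $c>0$ such that
\begin{equation}\label{eq:tame}
d\rho_k(\grad^0H)\ \ge\ c\,\rho_k(1-\rho_k),\qquad 0\le k<N,
\end{equation}
at every point $(\theta,x,\lambda)$. A homotopy is tame if it consists of
tame data with a common constant $c$.
\end{definition}

The basic example is
\begin{equation}\label{eq:model}
H=K(x)+\delta F(\lambda),\qquad F:=\rho_0+\dots+\rho_{N-1},\quad\delta>0.
\end{equation}
It satisfies~\eqref{eq:tame} with $c=4\delta$, because
$\langle\grad^0\rho_k,\grad^0\rho_l\rangle=4\rho_k(1-\rho_l)$ for $k\le l$.

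\begin{lemma}\label{lem:restrict}
Let $\bH$ be a tame datum or homotopy, and let $S$ be $S_{0,k}$ or
$S_{k+1,N}$.
\begin{enumerate}
\item[(i)] The vector field $\grad^0H$ is tangent to $S$. The restriction
$\bH|_S$ is tame, and its critical points and trajectories are those of
$\bH$ which lie over $S$.
\item[(ii)] A critical circle over $S$ is nondegenerate for $\bH$ if and only
if it is so for $\bH|_S$. Its two degrees agree if $S=S_{0,k}$. If
$S=S_{k+1,N}$, its degree for $\bH$ is larger by $2k+2$.
\item[(iii)] At a trajectory over $S$, the linearized operators $L$ of $\bH$
and $L_S$ of $\bH|_S$ have canonically the same kernel and cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the block of coordinates vanishing on $S$, and let $V$ be the
$w$-component of $\grad^0H$. Inequality~\eqref{eq:tame} reads
$$
\pm2\langle w,V\rangle\ge c\,|w|^2(1-|w|^2),
$$
with the sign $+$ for $S_{k+1,N}$ and $-$ for $S_{0,k}$. Expand at $w=0$. To
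first order we find that $V=0$ on $S$ for all $(\theta,x)$, which gives~(i).
To second order we find that the normal Hessian $B:=\p_wV$ of $H$ satisfies
$\pm B\ge c/2$.

Since $V$ vanishes identically over $S$, so do its derivatives in $x$ and in
the directions tangent to $S$. This has two consequences. First, the Hessian
of $\cA$ is the direct sum of the Hessian for $\bH|_S$ and the definite form
$-\int B\,d\theta$. Thus passing from $\bH|_S$ to $\bH$ changes $\mu$ by
$N-k$ if $S=S_{0,k}$, and by $-(k+1)$ if $S=S_{k+1,N}$. The term $N$ in the
degree increases by $N-k$, respectively by $k+1$. This proves~(ii).

Second, in tangential and normal components we have
$$
L=\begin{pmatrix}L_S&*\\[2pt]0&\frac d{ds}-\kappa\int_{S^1}B\,d\theta
\end{pmatrix}.
$$
The lower right block is bijective. Indeed, $B$ is uniformly definite, so
variation of constants from $\pm\infty$ gives an inverse with exponentially
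decaying integral kernel. This proves~(iii).
\end{proof}

By applying the lemma twice we can restrict to any $S_{i,j}$, and restriction
preserves regularity. For a regular tame datum we write
$C^{i,j}_*:=C_*(\bH|_{S_{i,j}})$.

\begin{proposition}\label{prop:ses}
For a regular tame datum and $0\le k<N$, there is a short exact sequence of
complexes
\begin{equation}\label{eq:ses}
0\to C_*^{0,k}\to C_*^{0,N}\to C_{*-2k-2}^{k+1,N}\to0,
\end{equation}
given by inclusion and projection of generators. A regular tame homotopy
induces a morphism of these sequences, consisting of three continuation maps.
\end{proposition}

\begin{proof}
By~\eqref{eq:Floer} and~\eqref{eq:tame}, every trajectory satisfies
\begin{equation}\label{eq:mono}
\frac d{ds}\rho_k(\lambda(s))\ge\kappa c\,\rho_k(1-\rho_k)\ge 0.
\end{equation}
Applied to constant trajectories, this shows that each critical point lies
over $S_{0,k}$ or over $S_{k+1,N}$. A trajectory starting over $S_{0,k}$ has
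$\rho_k\equiv1$, and a trajectory ending over $S_{k+1,N}$ has
$\rho_k\equiv0$. Hence the differential is block triangular, and its diagonal
blocks count the trajectories lying over the two subspheres. By
Lemma~\ref{lem:restrict} these blocks are the differentials of the restricted
data, with the stated degrees. The same argument applies to a homotopy.
\end{proof}

\subsection{Passing to the limit}

We need to recognize the term $C^{0,0}_*$, and to know that there are enough
regular tame data. The next two statements are proved in~\S\ref{sec:circle}
and~\S\ref{sec:trans} respectively.

\begin{proposition}\label{prop:circle}
There are isomorphisms $SH_*^{a,S^1,0}(W)\simeq SH_*^a(W)$, compatible with
the tautological exact sequences.
\end{proposition}

\begin{proposition}\label{prop:trans}
(i) Every datum $\bH$ admits a regular tame datum $\bH'$ with $H<H'$.

(ii) Two regular tame data with $H_-<H_+$ are joined by a regular tame
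homotopy.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Gysin}]
Fix $N\ge1$. By Proposition~\ref{prop:trans}(i), the regular tame data are
cofinal among the data on $S^{2N+1}$. Their restrictions are cofinal on each
$S_{i,j}$, since any Hamiltonian family lies below one that is independent of
$(\theta,\lambda)$. Take the homology sequence of~\eqref{eq:ses} for $k=0$.
It is natural under continuation by Proposition~\ref{prop:trans}(ii). As
direct limits are exact, we obtain an exact sequence
\begin{equation}\label{eq:finite}
\dots\to SH_k^{a,S^1,0}\to SH_k^{a,S^1,N}\to SH_{k-2}^{a,S^1,N-1}\to
SH_{k-1}^{a,S^1,0}\to\dots
\end{equation}

For a regular tame datum on $S^{2N+3}$, the inclusions of generators form a
commutative diagram of complexes
$$
\xymatrix@R=14pt{
0\ar[r]&C_*^{0,0}\ar[r]\ar@{=}[d]&C_*^{0,N}\ar[r]\ar[d]
 &C_{*-2}^{1,N}\ar[r]\ar[d]&0\\
0\ar[r]&C_*^{0,0}\ar[r]&C_*^{0,N+1}\ar[r]&C_{*-2}^{1,N+1}\ar[r]&0,
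}
$$
which is again natural under tame continuation. Inequality~\eqref{eq:tame}
for $\rho_N=1-|z_{N+1}|^2$ shows that the datum and its restriction to
$S_{1,N+1}$ are attracting. The two vertical arrows therefore induce the
stabilization maps. Thus the sequences~\eqref{eq:finite} form a direct system
in $N$. Its limit, combined with Proposition~\ref{prop:circle}, is the
required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Restriction to a subsphere does not change the action of a critical point.
The sequences~\eqref{eq:ses} with $k=0$ for $C^-$, $C$ and $C^+$ therefore
form a $3\times3$ diagram of complexes with exact rows and columns. It is
natural under tame continuation and under stabilization. Take homology and
pass to the two limits as above. As for any such diagram, all squares commute
except those made of connecting maps only, which anticommute. To make these
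commute as well, multiply the map $SH^{a,S^1}_{k-2}\to SH^a_{k-1}$ by
$(-1)^k$ for all $a$ and $k$. This affects neither exactness nor the other
squares.
\end{proof}

\section{The complex over a circle}\label{sec:circle}

Let $N=0$ and write $\lambda=\varphi\cdot1$ with $\varphi\in S^1$. A datum
amounts to a Floer pair $(G,I)$ and a number $\kappa>0$, via
$$
H(\theta,x,\lambda)=G(\theta-\varphi,x),\qquad
J^\theta_\lambda=I^{\theta-\varphi},\qquad g=\kappa^{-1}g_0.
$$
For homotopies we take $\kappa(s)=(1-\chi(s))\kappa_-+\chi(s)\kappa_+$. Here
$\chi$ is a fixed nondecreasing function, equal to $0$ near $-\infty$ and to
$1$ near $+\infty$, with $\chi'>0$ on $[-1,1]$.

\begin{lemma}\label{lem:circle}
Let $(G,I)$ be a regular Floer pair. For small $\kappa$, the corresponding
datum is regular, and its complex is the Floer complex of $(G,I)$, with the
same degrees and actions. Likewise, for small $\kappa_\pm$, a regular
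increasing homotopy of Floer pairs gives a regular homotopy of data with the
same continuation map.
\end{lemma}

\begin{proof}
We have $\cA(\gamma,\varphi)=\cA_G(\gamma(\cdot+\varphi))$, where $\cA_G$ is
the ordinary action. Critical circles thus correspond to $1$-periodic orbits
$\gamma$ of $G$, with the same action. The Hessian at $(\gamma,0)$ is the case
$\tau=1$ of the quadratic form
$$
(\zeta,\ell)\mapsto d^2\cA_G(\gamma)(\zeta+\tau\ell\dot\gamma),
\qquad\tau\in[0,1],
$$
which is the Hessian for the local family $G(\theta-\tau\varphi,x)$. This form
has nullity one for all $\tau$ and splits for $\tau=0$. So the circle is
nondegenerate, and $\mu$ is the Conley--Zehnder index of $\gamma$.

Put $v(s,\theta):=u(s,\theta+\varphi(s))$ and
$b(\gamma):=-\frac1{4\pi^2}\int_{S^1}(\p_\theta G)(\theta,\gamma(\theta))\,
d\theta$. The function $b$ vanishes on periodic orbits, and
\eqref{eq:Floer} becomes
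\begin{equation}\label{eq:gauge}
\p_sv+I^\theta\big(\p_\theta v-X_G^\theta(v)\big)
=\kappa\,b(v(s,\cdot))\,\p_\theta v,
\end{equation}
together with $\dot\varphi=\kappa\,b(v(s,\cdot))$. The latter equation only
determines $\varphi$ from $v$, up to the $S^1$-action. Its linearization in
$\varphi$ is $d/ds$, which is onto because the limits of $\varphi$ are free.
Hence trajectories modulo $S^1$ are the connecting solutions
of~\eqref{eq:gauge}, and $L$ is onto if and only if the linearization
of~\eqref{eq:gauge} is. For $\kappa=0$, equation~\eqref{eq:gauge} is Floer's
equation.

Floer compactness holds uniformly for $\kappa$, or $\kappa_\pm$, in $[0,1]$.
Indeed, the energy of $u$ is bounded by the difference of actions, its image
is bounded by the maximum principle, $\dot\varphi$ is bounded, and
\eqref{eq:ator} excludes bubbling.

We claim that the linearization is onto at every connecting solution once
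$\kappa$ is small. Otherwise there are $\kappa_\nu\to0$, solutions $v_\nu$,
and decaying solutions $\eta_\nu$ of the adjoint equations with
$\max|\eta_\nu|=1$. Translate in $s$ so that the maximum is attained at
$s=0$. By compactness and elliptic estimates, a subsequence of
$(v_\nu,\eta_\nu)$ converges locally to a pair $(v,\eta)$. Here $v$ is a Floer
trajectory, possibly constant, of $(G,I)$ or, in the case of a homotopy, of a
translate or an end of it. The section $\eta$ is a nonzero bounded solution
of the adjoint equation at $v$. Since the limits of $v$ are nondegenerate,
$\eta$ decays exponentially. This contradicts the regularity of $(G,I)$.

Now replace $\kappa$ by $\tau\kappa$, with $\tau\in[0,1]$. By the claim, the
rigid solutions with given limits and homology class form a $1$-manifold on
which $\tau$ is a submersion. This manifold is compact, since a broken limit
would have a component in a regular moduli space of negative dimension. It is
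therefore a finite covering of $[0,1]$, and the signed counts at $\tau=0$ and
$\tau=1$ agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Choose an increasing cofinal sequence of regular Floer pairs
$(G_\nu,I_\nu)$, and regular increasing homotopies between consecutive terms.
Take $\kappa_\nu$ small enough for Lemma~\ref{lem:circle} to apply to the
$\nu$-th pair and to the homotopies adjacent to it. We obtain a cofinal
sequence of regular data on $S^1$ with the same filtered complexes and the
same continuation maps.
\end{proof}

\section{Transversality for tame data}\label{sec:trans}

Over the circles $S_{j,j}$, regularity of data is provided by
Lemma~\ref{lem:circle}. Along any other trajectory the function $F$
of~\eqref{eq:model} is strictly increasing. It can therefore play the role of
the variable $s$, and the problem becomes as easy as for a homotopy. The
cokernel computation below follows the pattern of~\cite[\S5]{FHS}.

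Given a large $t_1$, let $\cV$ be the space of smooth invariant functions
$h(\theta,x,\lambda)$ which vanish for $t\ge t_1$, and for which $\grad^0h$
is tangent to all the spheres $S_{0,k}$ and $S_{k+1,N}$. It has two
properties.
\begin{enumerate}
\item[(a)] {\it Adding a $C^2$-small element of $\cV$ preserves tameness.}
Indeed, $d\rho_k(\grad^0h)$ vanishes to second order along $S_{0,k}$ and
$S_{k+1,N}$, so it is bounded by a constant times
$\|h\|_{C^2}\,\rho_k(1-\rho_k)$.
\item[(b)] {\it An invariant function $h$ on $S^1\times\hW\times S_{i,j}$
with compact support in $\{t<t_1,\ z_iz_j\ne0\}$ extends to an element of
$\cV$.} Take $\psi(|\pi\lambda|)\,h(\theta,x,\pi\lambda/|\pi\lambda|)$, where
$\pi$ is the projection onto the coordinates $z_i,\dots,z_j$, and $\psi$
equals $0$ near $0$ and $1$ near $1$. For each sphere $S_{0,k}$ or
$S_{k+1,N}$, this function either vanishes near the sphere or is invariant
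under the reflection fixing it. It also vanishes over each circle $S_{l,l}$,
unless $i=j=l$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
{\it Step 1: the initial choice.} For~(i), choose an admissible Hamiltonian
$K(x)>H$, and $\delta>0$ such that $K+\delta F<0$ over $W$. Choose a regular
Floer pair $(G,I)$ with $G-K$ compactly supported and $C^2$-small compared
with $\delta$. Using~(b), extend the function $(G-K)(\theta-\varphi,x)$ from
each circle $S_{j,j}$, and add these extensions to $K+\delta F$. By~(a) the
result satisfies~\eqref{eq:tame}, and over each circle it is
$G(\theta-\varphi,x)$ plus a constant. Choose an invariant family $J$ equal to
$I^{\theta-\varphi}$ over each circle. This is possible because the action is
free and compatible structures form a contractible space. Finally, take
$\kappa$ as in Lemma~\ref{lem:circle}.

By~\eqref{eq:mono}, all critical points lie over the circles. By
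Lemmas~\ref{lem:restrict} and~\ref{lem:circle} they are nondegenerate, and the
trajectories over the circles are regular. We shall perturb by small
$h\in\cV$ vanishing over the circles, which preserves these properties and
does not move the critical points.

For~(ii), start from $H_s=(1-\chi(s))H_-+\chi(s)H_+$ and any paths $J_s$,
$\kappa(s)$. This homotopy is tame, since~\eqref{eq:tame} is a convex
condition. We shall perturb by small smooth paths $h_s\in\cV$ vanishing for
$|s|\ge1$. The homotopy remains tame by~(a), and increasing because
$\p_sH_s>0$ on the compact region where it is perturbed.

In both cases we take $t_1$ inside the region where the initial data have
their standard form. Then all perturbed trajectories stay in $\{t<t_1\}$.
Indeed, the maximum principle gives $t\circ u\le t_1$. Near a point of
equality, the function $r=e^{t_1}-e^{t\circ u}\ge0$ satisfies
$\Delta r\le Cr$, because $h$ vanishes to infinite order at $t=t_1$. The
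strong maximum principle would give $r\equiv0$, but there is no periodic
orbit at that level.

\smallskip

{\it Step 2: reduction to one sphere.} By~\eqref{eq:mono}, a trajectory from
$S_{j,j}$ to $S_{i,i}$ has $i\le j$ and lies over $S_{i,j}$. It satisfies
$z_iz_j\ne0$ for all $s$, because the smaller subspheres are invariant under
the differential equation for $\lambda$. By Lemma~\ref{lem:restrict}(iii) it
suffices to make it regular as a trajectory over $S_{i,j}$. In case~(i) we
may assume $i<j$.

Choose a separable Banach space of smooth perturbations which is dense among
those allowed in Step~1. By the Sard--Smale theorem, applied to the countably
many moduli problems, it is enough to show that the linearization
of~\eqref{eq:Floer} in $(u,\lambda,h)$ is onto. Its image is closed, since
$L$ is Fredholm. Let $Y(s)=(\eta(s,\cdot),m(s))$ annihilate this image. Then
$Y$ is a smooth solution of $L^*Y=0$, and
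\begin{equation}\label{eq:annih}
\int_{\R\times S^1}dh_{(\theta,u,\lambda)}(\eta,m)\,ds\,d\theta=0
\end{equation}
for all allowed $h$, where $dh$ is the differential in $(x,\lambda)$. We must
show that $Y=0$.

\smallskip

{\it Step 3: the cokernel in case (i).} The symmetries of the equation give
two elements of $\ker L$,
$$
\xi_1=(\p_su,\dot\lambda),\qquad\xi_2=(\p_\theta u,-Z_\lambda).
$$
If $f(s)$ has compactly supported derivative, then $f\xi_l$ lies in the domain
of $L$, and $L(f\xi_l)=f'\xi_l$. Hence, for every $s$,
\begin{equation}\label{eq:orth}
Y(s)\perp\xi_1(s),\qquad Y(s)\perp\xi_2(s).
\end{equation}

Invariant functions are the same as functions of
$(x,(-\theta)\cdot\lambda)\in\hW\times S_{i,j}$. The map
$$
\Phi:\R\times S^1\to\hW\times S_{i,j},\qquad
\Phi(s,\theta)=\big(u(s,\theta),(-\theta)\cdot\lambda(s)\big),
$$
is an embedding, because $\frac d{ds}F(\lambda(s))>0$ by~\eqref{eq:mono}, $F$
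is invariant, and the action is free. By~(b), we may use in~\eqref{eq:annih}
any function supported near a point of its image. Taking functions that vanish
on the image, we find that the vector field $(\eta,(-\theta)\cdot m)$ is
tangent to it. This means that
$$
\eta=a_1\p_su+a_2\p_\theta u,\qquad m=a_1\dot\lambda-a_2Z_\lambda
$$
for some functions $a_1,a_2$ of $(s,\theta)$. The vectors $\dot\lambda$ and
$Z_\lambda$ are linearly independent, so the second identity shows that $a_1$
and $a_2$ depend only on $s$. Thus $Y(s)$ lies in the span of $\xi_1(s)$ and
$\xi_2(s)$, and~\eqref{eq:orth} gives $Y=0$.

\smallskip

{\it Step 4: the cokernel in case (ii).} We still have $\xi_2\in\ker L$, so
that $Y(s)\perp\xi_2(s)$. Apply the preceding argument to the embedding
$(s,\theta)\mapsto(s,\Phi(s,\theta))$ for $|s|<1$. The vector field has no
$s$-component, so $a_1=0$ and $Y(s)$ is a multiple of $\xi_2(s)$. Hence
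$Y(s)=0$ for $|s|<1$.

To conclude we use the uniqueness theorem of Agmon and Nirenberg~\cite{AN}: if
$A$ is a self-adjoint operator on a Hilbert space, a $C^1$ path in its domain
which satisfies $\|Y'-AY\|\le C\|Y\|$ and vanishes at one point vanishes
identically. In a unitary trivialization, the equation $L^*Y=0$ gives such an
inequality with $A=J_0\p_\theta\oplus0$, where $J_0$ is the standard complex
structure. Therefore $Y=0$.
\end{proof}

\begin{remark}\label{rmk:stab}
The same argument shows that all regular attracting data on $S^{2N+3}$ define
the same stabilization map as the tame ones. Given such a datum $\bH$, choose
$K'=K(x)-\delta|z_{N+1}|^2$ and a regular tame datum $\bH'$ with $H<K'<H'$.
The function $K'$ is attracting for every metric, and for a fixed metric the
attracting condition is convex. So we obtain an attracting homotopy by moving
linearly from $H$ to $K'$, then changing $(J,g)$, and then moving linearly to
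$H'$. Step~4, applied over $S^{2N+1}$ and over its complement, makes it
regular. A trajectory starting over $S^{2N+1}$ stays there, so the
continuation maps commute with the inclusions of the subcomplexes.
\end{remark}

\end{document}
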